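\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\pat}{\partial_t}
\newcommand{\Nc}{N_{\text{c}}}
\newcommand{\ks}{\kappa_*}
\newcommand{\acr}{\alpha_{\text{cr}}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\centerline{\Large\bf Stability of infrared scaling}
\centerline{\Large\bf in the renormalization flow of Yang-Mills theory}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the stability of the infrared power laws of Landau-gauge Yang-Mills theory in a vertex expansion with a bare ghost-gluon vertex and ladder-resummed four-point functions. The treatment is analytic, uses no angular approximation and does not depend on the regulator. In four dimensions, the propagators have exactly one relevant scalar, color-singlet perturbation, with critical exponent $\theta\simeq1.516$. Under the horizon condition, the power laws are locally attractive for every initial gluon power $\eta_A<2\kappa\simeq1.191$, and this bound is sharp. The four-ghost vertex, however, cannot follow the propagators to this fixed point. In three and four dimensions it diverges at a nonzero scale on every trajectory with a scaling end point, owing to an instability towards ghost pairing. In two dimensions this obstruction is absent.
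\end{abstract}

\section{Introduction}

Yang-Mills theory is weakly coupled at short distances, while its long-distance behavior has to be found by nonperturbative means. Functional equations for Green's functions are well suited to this task, since they apply at all momenta and their infrared (IR) limit can often be treated in closed form.

In Landau gauge, the Dyson-Schwinger equations (DSEs) admit a scaling solution, in which the ghost is enhanced and the gluon suppressed by powers with a common exponent $\kappa$ \cite{vSHA,ZLS}. It realizes the Kugo-Ojima criterion \cite{KO} and is unique among solutions of power-law type, apart from a family of decoupling solutions with a finite ghost dressing \cite{FP,dec}. Lattice simulations find decoupling in $D=3,4$ dimensions and scaling in $D=2$ \cite{lat}.

In the exact renormalization group (RG) \cite{Wet}, scaling is a fixed point \cite{PLNS}, and one may ask which trajectories reach it. Fischer and Gies \cite{FG} addressed this question numerically, with the four-ghost vertex set to zero. They found universal power laws if the gluon dressing at a mid-momentum scale behaves as $(p^2)^{\eta_A}$ with $\eta_A$ close to one. Solutions for all momenta, including dynamical three- and four-gluon vertices, have since been computed \cite{Cyrol,Huber20}. In the flow of Ref.~\cite{Cyrol}, scaling results from tuning the gluon mass parameter.

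Less is known about the stability of the fixed point. One-loop analyses show that it has a relevant direction \cite{Weber,RSTW}. Such an instability can be tuned away, and it is also present in $D=2$. Subleading powers have been studied in the DSEs \cite{sub}. The four-ghost vertex is not part of the systems solved in Refs.~\cite{Cyrol,Huber20}. It has been calculated for a decoupling solution in a one-momentum approximation, where it is small \cite{Huber17}.

In this work, we first count the relevant perturbations of the propagators with full momentum dependence and obtain the critical exponent. We then prove local attraction for the nonlinear equations, with the exact range of $\eta_A$. Our main result concerns the four-ghost vertex: once it flows, no tuning leads to scaling in $D=3,4$ without a singularity on the way.

The mechanism is known from other theories. Supercritical ladders cause chiral symmetry breaking \cite{Mir}, appear in the RG as an annihilation of four-fermion fixed points \cite{GJ}, and destabilize conformal solutions of melonic models \cite{Ben}. We borrow from these works the diagonalization of the ladder by powers. Ghost condensates in the same color channel have been proposed on the basis of effective potentials for local operators \cite{Dudal}.

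Section \ref{prop} fixes the notation, and section \ref{flow} defines the truncation. The flow is analyzed in section \ref{ana}. The longer estimates are collected in the appendices. All decimal numbers are evaluations of closed formulae.

\section{Propagators in the Landau gauge}\label{prop}

We consider SU($\Nc$) in $D=2,3,4$ Euclidean dimensions and write $x=p^2$. The ghost propagator is $-G(x)/x$, and the transverse gluon propagator is $Z(x)/x$. It is convenient to use
\begin{equation}
d=\frac{G}{x},\qquad f=\frac{Z}{x^2}.
\end{equation}
The scaling solution has
\begin{equation}
d\sim x^{-1-\kappa},\qquad f\sim x^{-\beta},\qquad \beta=\frac D2-2\kappa .\label{power}
\end{equation}
For a bare ghost-gluon vertex in $D=4$, the exponent is \cite{ZLS}
\begin{equation}
\ks=\frac{93-\sqrt{1201}}{98}=0.595353\ldots,
\end{equation}
and the coupling $\alpha=g^2G^2Z/4\pi$ tends to $2.972$ for $\Nc=3$.

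Every loop that we need contains the square $q_T^2$ of the part of the loop momentum orthogonal to $p$. This factor can be absorbed into the measure by the standard shift to $n=D+2$ dimensions. For radial functions $u,v$,
\begin{equation}
g^2\Nc\int\!\frac{d^Dq}{(2\pi)^D}\,q_T^2\,u(p-q)v(q)=(D-1)\,\gamma\;u*v,\qquad
\gamma=\frac{g^2\Nc}{2(4\pi)^{D/2}},\label{shift}
\end{equation}
where $u*v=\pi^{-n/2}\int d^nq\,u(p-q)v(q)$. Powers are convolved according to
\begin{equation}
x^{-b}*x^{-c}=h(b)\,h(c)\,h(n-b-c)\,x^{n/2-b-c},\qquad h(b)=\frac{\Gamma(n/2-b)}{\Gamma(b)}.\label{conv}
\end{equation}
The dimensionless coupling is $a(x)=\gamma\,x^{n/2+1}fd^2$. In $D=4$ it equals $\Nc\alpha/8\pi$.

\section{Flow equations with four-point ladders}\label{flow}

\subsection{Truncated flow of the propagators}

Let $d_k$ and $xf_k$ be the full propagators in the presence of IR regulators at the scale $k$, and let $t=\ln k/\Lambda$. We take the ghost-gluon vertex to be bare and use the flow
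\begin{equation}
\pat\frac1{G_k}=-(D-1)\gamma\,\pat(f_k*d_k),\qquad
\pat\frac{x}{Z_k}=\gamma\,\pat(d_k*d_k)+\pat\Sigma_k .\label{fl}
\end{equation}
The term $\Sigma_k$ contains the purely gluonic diagrams. Its form will not be needed.

Equation (\ref{fl}) differs from the flow of Ref.~\cite{FG} in two respects. First, the gluon mass is kept in $x/Z_k$, as in Ref.~\cite{Cyrol}. Second, $\pat$ acts on the self-energies inside the loops as well as on the regulators. Upon iteration, the additional terms build up ladder four-point functions in the tadpole diagrams. This is the closure of Blaizot, Pawlowski and Reinosa \cite{BPR}, applied to the two-loop ghost-gluon skeleton.

The flow is now a total derivative. For any regulator, its end point obeys
\begin{equation}
\frac1G=z-(D-1)\gamma\,f*d,\qquad \frac xZ=\Sigma+\Pi,\qquad \Pi=\gamma\,d*d.\label{end}
\end{equation}
The integration constants are contained in $z(x)$ and $\Sigma(x)$. We take $z$ to be smooth. An initial gluon dressing $Z_\Lambda\sim x^{\eta_A}$ contributes a term $x^{1-\eta_A}$ to $\Sigma$.

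\subsection{Four-ghost vertex}

Let $W_k(p,q)$ be the amputated connected amplitude for two ghosts with momenta $(p,-p)\to(q,-q)$. It is the sum of one-gluon exchange and the proper four-ghost vertex. In the ladder approximation it satisfies
\begin{equation}
W_k=I_k+I_k\,d_k^2\,W_k,\qquad
I_k(p,q)=c_R\,g^2\Nc\,[p^2q^2-(p\cdot q)^2]\,f_k(p-q)+U(p,q),\label{BS}
\end{equation}
where products include $\int d^Dq/(2\pi)^D$. This is the integrated form \cite{Ell,BPR} of the flow equation
\begin{equation}
\pat W_k=W_k\,(\pat d_k^2)\,W_k+(1+W_kd_k^2)\,(\pat I_k)\,(1+d_k^2W_k).
\end{equation}
The $k$-independent, real symmetric kernel $U$ allows for a general initial vertex. Each ghost leg carries a momentum factor in Landau gauge, so we require $|U|\le Cp^2q^2$. The sign and size of $U$ are otherwise free.

The two ghost lines contribute opposite momentum factors, so the color operator in $I_k$ is $-T^a\otimes T^a$. For a pair in a representation with Casimir $C_R$, this gives
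\begin{equation}
c_R=1-\frac{C_R}{2\Nc}\in\Big\{1,\ \frac12,\ 0,\ \pm\frac1{\Nc}\Big\}.
\end{equation}
Positive values are attractive. Fermi statistics requires $W_k$ to be even in $p$ for antisymmetric color states and odd for symmetric ones. The singlet, $c_R=1$, therefore has no $s$ wave. The most attractive $s$ wave is the adjoint pair $f^{abc}C^bC^c$, with $c_R=1/2$. It has ghost number two and cannot mix with purely gluonic states.

In terms of the symmetric operator $K_k=d_kI_kd_k$ on $L^2(\mathbb R^D)$, Eq.~(\ref{BS}) reads
\begin{equation}
d_kW_kd_k=K_k(1-K_k)^{-1}.\label{res}
\end{equation}

\section{Flow analysis}\label{ana}

\subsection{Initial conditions and end points}\label{ic}

We consider trajectories with the following regularity properties. For $0<k\le\Lambda$, the propagators $d_k$ and $xf_k$ are nonnegative and continuous in $(k,p)$. They are cut off smoothly at a fixed, arbitrarily large momentum. For $k\to0$ they converge, locally uniformly in $p\neq0$, to a solution of Eq.~(\ref{end}) that is twice continuously differentiable for $p\ne0$. Finally, the spectrum of $K_\Lambda$ lies below one, as it does whenever the ladder series converges at the initial scale.

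We speak of a {\em scaling end point} if, for $x\to0$,
\begin{itemize}
\item[(a)] $x\partial_x\ln G\to-\kappa$ and $x\partial_x\ln f\to-\beta$, with $\beta=D/2-2\kappa$ and $0<\kappa<D/4$;
\item[(b)] $\limsup \Pi Z/x\le1$.
\end{itemize}
Condition (a) admits logarithmic corrections to the power laws. In $D=4$, its range $\kappa<1$ is the one also imposed in Ref.~\cite{FG}. Condition (b) holds if the ghost loop dominates the gluon equation, and also if $\Sigma$ is nonnegative, however singular.

As shown in Appendix \ref{kern}, condition (a) and the ghost equation fix the coupling,
\begin{equation}
a(x)\to a_*=\frac{-1}{(D-1)\,h(1+\kappa)\,h(\beta)\,h(n/2+\kappa)}.\label{astar}
\end{equation}
In the ghost loop we rescale $q$ by $|p|$ and apply Fatou's lemma. For $\kappa\le(D-2)/4$ the limiting integral diverges, which contradicts (b). For larger $\kappa$ we obtain
\begin{equation}
1\ge F(\kappa):=a_*\,h(1+\kappa)^2\,h(D-2\kappa).
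\end{equation}
The function $F$ is known from the IR analysis of the DSEs \cite{ZLS}. For $D=4,3,2$ it is, respectively,
\begin{equation}
\frac{(1+\kappa)(2+\kappa)}{12(3-2\kappa)(2\kappa-1)},\qquad
\frac{(1+2\kappa)(3+2\kappa)}{32\kappa(1-\kappa)(1-\cot^2\pi\kappa)},\qquad
\frac{1+\kappa}{2(1-2\kappa)}.
\end{equation}
In $D=3$ we have $F>1$ for $1/4<\kappa\le3/8$. This follows from $(1+2\kappa)(3+2\kappa)>27\kappa(1-\kappa)$ and $1-\cot^2\pi\kappa\le2\sqrt2-2<27/32$. The other two cases are elementary. Every scaling end point thus satisfies
\begin{equation}
\kappa\ge\ks\quad(D=4),\qquad \kappa>\tfrac38\quad(D=3),\qquad \kappa\le\tfrac15\quad(D=2).\label{range}
\end{equation}

\subsection{Linear analysis of the propagators}\label{lin}

In this subsection and the next, $D=4$ and $\kappa=\ks$. We perturb the power laws by
\[
d\to d\,(1+y_Cx^\rho),\qquad f\to f\,(1+y_Ax^\rho).
\]
By Eq.~(\ref{conv}), the scale-invariant part of Eq.~(\ref{end}) becomes $L(\rho)(y_C,y_A)^T=0$, where
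\begin{equation}
L=\begin{pmatrix}1+P&Q\\2S&1\end{pmatrix},\qquad
P=\frac{h(1+\kappa-\rho)\,h(3+\kappa+\rho)}{h(1+\kappa)\,h(3+\kappa)},\label{L}
\end{equation}
\[
Q=\frac{h(2-2\kappa-\rho)\,h(3+\kappa+\rho)}{h(2-2\kappa)\,h(3+\kappa)},\qquad
S=\frac{h(1+\kappa-\rho)\,h(4-2\kappa+\rho)}{h(1+\kappa)\,h(4-2\kappa)}.
\]
The varied loops converge as they stand for $\kappa-2<\RE\rho<-\kappa$. With the ghost equation subtracted at $p=0$, they converge for $-\kappa<\RE\rho<2\kappa-1$. Elsewhere $L$ is defined by continuation.

Setting $\rho=\sigma-1$, we find that the determinant is even in $\sigma$:
\begin{equation}
\chi(\sigma)=1-\lambda(\sigma)\,[1-2T(\sigma)],\label{chi}
\end{equation}
\begin{equation}
\lambda(\sigma)=-\frac{h(2+\kappa-\sigma)\,h(2+\kappa+\sigma)}{h(1+\kappa)\,h(3+\kappa)},\qquad
T(\sigma)=\frac{h(3-2\kappa-\sigma)\,h(3-2\kappa+\sigma)}{h(2-2\kappa)\,h(4-2\kappa)}.\label{lT}
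\end{equation}
Here $\lambda$ describes gluon exchange, and $T$ describes the response of the gluon propagator.

We use the usual dictionary for scale-invariant ladder kernels \cite{GJ,Ben}. A pair of zeros $\pm\sigma$, with $\RE\sigma\ge0$, represents one coupling and its conjugate expectation value. The coupling has the critical exponent $\theta=2-2\sigma$ and is relevant if $\RE\sigma<1$.

The complex zeros of $\chi$ are counted in Appendix \ref{zeros}. This gives our first result.

\medskip\noindent{\bf Result 1.} {\em In the strip $|\RE\sigma|\le2-\kappa$, the only zeros of $\chi$ are the simple zeros $\pm1$ and $\pm\sigma_1$, with $0<\sigma_1<1-\kappa$. Hence there is exactly one relevant scalar, color-singlet perturbation of the propagators. Its exponent is real and larger than $2\kappa$:}
\begin{equation}
\sigma_1\simeq0.242,\qquad\theta\simeq1.516 .
\end{equation}

The zero $\sigma=1$ is the rescaling of the fields that leaves $G^2Z$ fixed. Power counting would assign the exponent $2\kappa\simeq1.191$ to a constant term in $1/G$. However, $\chi$ has a pole at the corresponding point $\sigma=1-\kappa$, so this term is not an eigenperturbation.

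\subsection{Domain of attractivity}\label{dom}

A term $x^{1-\eta_A}$ in $\Sigma$ acts as a source with $\rho=2\kappa-\eta_A$. This suggests that the initial gluon power is forgotten precisely if $\eta_A<2\kappa$.

One direction is immediate. For the power laws with $\kappa=\ks$ we have $F=1$, so the ghost loop alone saturates the gluon equation. They are therefore excluded if $\Sigma\ge c\,x^{1-\eta_A}$ with $c>0$ and $\eta_A\ge2\ks$.

For the other direction, Result 1 shows that $L(\rho)$ is invertible near the imaginary axis except at $\rho=0$. In Appendix \ref{nonlin} we use this to control the nonlinear equations, without assuming a power-law form.

\medskip\noindent{\bf Result 2.} {\em Let $\eta_A<2\ks$ and $|\Sigma|+|x\Sigma'|=O(1+x^{1-\eta_A})$. There are $\delta,\omega>0$ with the following property. Suppose that a solution of Eq.~(\ref{end}) has $1/G(0)=0$, and that for all small $x$ the first two derivatives of $\ln(x^{\ks}G)$ and $\ln(x^{-2\ks}Z)$ with respect to $\ln x$ are bounded by $\delta$. Then}
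\begin{equation}
G=A\,x^{-\ks}\,[1+O(x^\omega)],\qquad Z=A'\,x^{2\ks}\,[1+O(x^\omega)],\qquad \gamma A^2A'=a_* .
\end{equation}

Near the fixed point there are thus no shifted exponents, logarithms or persistent oscillations. In the present closure, the interval around $\eta_A=1$ found in Ref.~\cite{FG} is replaced by the half-line $\eta_A<2\ks\simeq1.191$. The statement is local: we do not prove that a given initial condition enters this neighborhood.

\subsection{Flow of the four-ghost vertex}\label{pair}

We return to general $D$ and an arbitrary scaling end point. Let $K_*$ be the operator $dId$ formed from the pure powers (\ref{power}), with coupling $a_*$ and $U=0$. It commutes with dilatations. By Eqs.~(\ref{shift}), (\ref{conv}) and (\ref{astar}), it multiplies the function $x^{\sigma-D/4}$ by $c_R\lambda(\sigma)$, where
\begin{equation}
\lambda(\sigma)=-\frac{h(1+\kappa+\frac D4-\sigma)\,h(1+\kappa+\frac D4+\sigma)}{h(1+\kappa)\,h(1+\kappa+\frac D2)},\qquad|\RE\sigma|<\frac D4-\kappa .\label{lam}
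\end{equation}
For $D=4$ this is the function in Eq.~(\ref{lT}).

On radial functions, $K_*$ is a convolution in $\ln x$, and its spectrum is obtained for imaginary $\sigma$. In the adjoint channel the kernel is positive, so the top of the spectrum is $\lambda_0/2$, with $\lambda_0=\lambda(0)$. In four dimensions,
\begin{equation}
\frac{\lambda_0}{2}=\frac{\kappa(2+\kappa)}{2(1-\kappa^2)}>1\quad\Longleftrightarrow\quad\kappa>\frac{\sqrt7-1}{3}\simeq0.549 .\label{crit}
\end{equation}
We combine this formula and the bounds of Appendix \ref{bounds} with the ranges (\ref{range}):
\begin{equation}
\frac{\lambda_0}2>1.19\quad(D=4),\qquad\frac{\lambda_0}2>\frac{255}{242}\quad(D=3),\qquad\frac{\lambda_0}2<\frac89\quad(D=2).\label{three}
\end{equation}

Let $D=3$ or $4$ and $c_R=1/2$. By Eq.~(\ref{three}), there is a normalized radial function $\varphi\ge0$, with compact support away from the origin, such that $\langle\varphi,K_*\varphi\rangle>1$. It suffices to take $x^{-D/4}$ on a long interval of $\ln x$. We move this function into the IR by setting $\varphi_\epsilon(p)=\epsilon^{-D/2}\varphi(p/\epsilon)$.

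After rescaling the momenta by $\epsilon$, the exchange part of $K_{k=0}$ converges pointwise to $K_*$, owing to (a) and Eq.~(\ref{astar}). The contribution of $U$ is at most
\[
C\Big(\int G\varphi_\epsilon\Big)^2\le C\int_{\operatorname{supp}\varphi_\epsilon}G^2 ,
\]
which tends to zero because $4\kappa<D$. Fatou's lemma therefore gives $\langle\varphi_\epsilon,K_{k=0}\,\varphi_\epsilon\rangle>1$ for some $\epsilon>0$.

We fix this $\epsilon$ and let $k\to0$. The $U$ term converges, and Fatou's lemma again applies to the exchange term. Hence $\langle\varphi_\epsilon,K_k\varphi_\epsilon\rangle>1$ for all sufficiently small $k>0$.

For $k>0$, the kernel of $K_k$ has compact support. It is also bounded, since $p^2q^2-(p\cdot q)^2\le p^2(p-q)^2$. Thus $K_k$ is a Hilbert-Schmidt operator, and it depends continuously on $k$ by dominated convergence. The top $\mu_k$ of its spectrum is continuous, below one at $k=\Lambda$, and above one for small $k$.

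Let $k_c>0$ be the largest scale with $\mu_k=1$. As $k$ decreases to $k_c$, Eq.~(\ref{res}) gives
\[
\|d_kW_kd_k\|\ge\frac{\mu_k}{1-\mu_k}\to\infty .
\]
Both $d_k$ and the one-gluon exchange stay bounded at $k_c$. The divergence therefore belongs to the proper vertex, and we arrive at our main result.

\medskip\noindent{\bf Result 3.} {\em In $D=3$ and $D=4$, consider any trajectory of section \ref{ic} whose propagators have a scaling end point. Its four-ghost vertex diverges in the adjoint pair channel at a scale $k_c>0$. This holds for every $\Nc\ge2$, regulator, gluon mass parameter and initial vertex $U$.}
\medskip

Equivalently, an end point reached with a finite four-ghost vertex cannot be of scaling type.

The same instability can be seen in the propagators. Consider a perturbation of the ghost propagator proportional to $f^{abc}n^c$, with a constant color vector $n^c$. Its color factor in the ghost self-energy is $\Nc/2$. It drops out of the ghost loop, because $\operatorname{tr}T^a\{T^b,T^c\}=0$ in the adjoint representation. Equation (\ref{chi}) is then replaced by $1-\lambda(\sigma)/2$, which has a pair of imaginary zeros. For $D=4$ and $\kappa=\ks$ they give
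\begin{equation}
\theta_{\text{adj}}\simeq2\pm0.341\,\text{i}.
\end{equation}
In the singlet channel, the gluon response reduces the attraction to $\lambda_0[1-2T(0)]\simeq0.68$. This is why calculations with color-diagonal propagators show no sign of the instability.

In $D=2$, Eq.~(\ref{three}) makes the adjoint $s$ wave subcritical. Appendix \ref{bounds} extends this bound to all other channels.

\medskip\noindent{\bf Result 4.} {\em In $D=2$, every scaling end point has $K_*\le\lambda_0/2<8/9$ on all two-ghost states of zero total momentum, for every color representation and angular momentum allowed by Fermi statistics. Hence $1-K_*$ has a bounded inverse, and the pair vertex exists at the fixed point.}

\subsection{Dressed vertices and decoupling solutions}\label{dress}

The argument extends beyond the bare ladder in two ways. First, the crossed two-gluon exchange does not contribute to the adjoint channel. With $X=T^a\otimes T^a$, its color factor is
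\[
T^aT^b\otimes T^bT^a=X\,(X+\Nc/2),
\]
and this vanishes for $X=-\Nc/2$. Second, a dressing $V(p,q)=V(q,p)$ of the transverse ghost-gluon vertex multiplies the exchange kernel by $V^2$ and so preserves its positivity.

This yields a test that does not use the propagator equations. Let $D=4$ and $U=0$, and let $V$ be continuous for $k>0$ and convergent for $k\to0$. Suppose that the end point satisfies, for some $0<\kappa<1$,
\[
G\ge Ax^{-\kappa}\ \text{ on }[x_1,x_2],\qquad Z\ge A'x^{2\kappa}\ \text{ on }(0,4x_2],\qquad |V|\ge V_0\ \text{ for }p^2,q^2\in[x_1,x_2].
\]
Set $\alpha_0=V_0^2g^2A^2A'/4\pi$. On the window $[x_1,x_2]$, the adjoint kernel is bounded below by a power-law kernel. Its eigenvalues are $(\alpha_0/\acr)\,\lambda(\text{i}\nu)/\lambda_0$, where
\begin{equation}
\acr(\kappa)=\frac{16\pi}{3\Nc}\,\frac{\Gamma(2-2\kappa)\,\Gamma(2+\kappa)^2}{\Gamma(1+2\kappa)\,\Gamma(1-\kappa)^2}.
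\end{equation}
The product (\ref{prod}) gives $\lambda(\text{i}\nu)/\lambda_0\ge1-b\nu^2$, with $b=\psi'(1-\kappa)-\psi'(2+\kappa)$ and $\psi$ the digamma function.

We take the trial function $x^{-1}\sin[\pi\ln(x/x_1)/\ell]$ on the window, where $\ell=\ln(x_2/x_1)$. Its mean $\nu^2$ is $\pi^2/\ell^2$. The continuity argument of section \ref{pair} then shows that the vertex diverges at some $k_c>0$ whenever
\begin{equation}
\alpha_0\Big(1-\frac{\pi^2b}{\ell^2}\Big)>\acr(\kappa).\label{test}
\end{equation}

For $\Nc=3$ and $\kappa=\ks$, we have $\acr\simeq2.48$ and $b\simeq6.66$. With $\alpha_0=2.97$, the condition is $\ell\gtrsim20$. Decoupling solutions that follow the power laws over about nine decades in $p^2$ are therefore unstable as well. A moderately enhanced ghost, such as that of Ref.~\cite{Huber17}, is not affected by this criterion. For the exponent $\kappa\simeq0.575$ of Ref.~\cite{Cyrol}, the threshold is $\acr\simeq2.62$.

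\section{Summary and conclusions}

We have analyzed the IR scaling fixed point of Landau-gauge Yang-Mills theory in a vertex expansion with four-point ladders. At the level of the propagators, the universality observed in Ref.~\cite{FG} holds in a precise form. There is one relevant singlet direction, with $\theta\simeq1.516$. Under the horizon condition, nearby solutions converge to the power laws for all $\eta_A<2\ks$.

This universality does not extend to the four-ghost vertex. In $D=3,4$, the coupling required for scaling exceeds the critical coupling for ghost pairing, and the vertex diverges before the fixed point is reached. Unlike the relevant direction found in Refs.~\cite{Weber,RSTW}, this instability cannot be tuned away. It is absent in $D=2$.

The dependence on $D$ agrees with the lattice results \cite{lat}. It complements the known exclusion of decoupling in two dimensions \cite{HMS}. It does not explain the modest ghost enhancement seen on the lattice, since Eq.~(\ref{test}) requires a long scaling window.

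Our results are statements about the truncation of section \ref{flow}, which has no small parameter. The margin in $D=4$ is about $20\%$. The regulator-dependent exponents $0.52$ and $0.539$ of simpler flows \cite{FG,PLNS} cannot occur in this closure, but they lie below the threshold (\ref{crit}). It is therefore important to apply the test (\ref{test}) to solutions with dynamical vertices.

We have also not followed the flow below $k_c$, nor included the feedback of the pair channel on the propagators. By analogy with chiral symmetry breaking, one may expect a ghost condensate of the type proposed in Ref.~\cite{Dudal}. Establishing this would require a flow with an explicit pair field.

\appendix
\numberwithin{equation}{section}

\section{Infrared limit of the ghost equation}\label{kern}

Under condition (a), $f*d$ is finite at $p=0$, and
\begin{equation}
B(p):=f*d(0)-f*d(p)=\frac{1}{2\pi^{n/2}}\int d^nq\,[f(q)-f(p-q)]\,[d(q)-d(p-q)].\label{B}
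\end{equation}
Given $\epsilon>0$, choose $q_0$ such that the local exponents are within $\epsilon$ of their limits below $2q_0$. The region $|q|>q_0$ contributes $O(x)$.

In the remaining region we set $q=|p|r$ and divide by $x^{n/2}f(p)d(p)$, whose local exponent tends to $\kappa<1$. The integrand converges pointwise to that of the pure powers. For $|r|>2$, the mean value theorem bounds it by $C|r|^{-n-2+2\kappa+4\epsilon}$. Near $r=0$ it is bounded by $C|r|^{-n+2\kappa-4\epsilon}$, and likewise near $r=p/|p|$.

Dominated convergence thus applies. For pure powers, the subtracted integral is minus the analytic continuation of Eq.~(\ref{conv}) \cite{ZLS}. Hence
\begin{equation}
\frac{B}{x^{n/2}fd}\to-h(1+\kappa)\,h(\beta)\,h(n/2+\kappa)>0 .
\end{equation}
Since $1/G(0)=0$, the ghost equation reads $1=(D-1)\gamma\,GB+O(xG)$. As $xG\to0$, this proves Eq.~(\ref{astar}).

\section{Zeros of the characteristic function}\label{zeros}

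Let $D=4$, $w=\sigma^2$ and $[u]=1-w/u^2$. The identity $\Gamma(u)^2/\Gamma(u+\sigma)\Gamma(u-\sigma)=\prod_{j\ge0}[u+j]$ gives
\begin{equation}
\lambda=\lambda_0\prod_{j\ge0}\frac{[2+\kappa+j]}{[1-\kappa+j]},\qquad
T=T_0\prod_{j\ge0}\frac{[3-2\kappa+j]}{[2\kappa+j]},\qquad
T_0=\frac{(3-2\kappa)(2\kappa-1)}{4\kappa(1-\kappa)}.\label{prod}
\end{equation}
At $\kappa=\ks$ we have $\lambda_0=2.3935$ and $T_0=0.3581$. We write $\chi=\lambda H/[2\kappa]$, where
\begin{equation}
H(w)=\lambda_0^{-1}[1-\kappa][2-\kappa][2\kappa]\,E_1+\big(2T_0E_2-[2\kappa]\big),\label{H}
\end{equation}
\[
E_1=\prod_{j\ge0}\frac{[3-\kappa+j]}{[2+\kappa+j]},\qquad E_2=\prod_{j\ge0}\frac{[3-2\kappa+j]}{[1+2\kappa+j]}.
\]
In the disc $|w|\le4$, the function $H$ is analytic, and $E_1$ and $\lambda$ have no zeros.

Each factor of $E_1$ and $E_2$ is a real M\"obius function of $w$. Its modulus on $|w|=4$ is therefore extremal at $w=\pm4$. We keep the factor $j=0$ and the numerator of $j=1$, and compare every other numerator with the preceding denominator. On the circle, this yields
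\[
|E_1|\ge0.758\Big(1-\frac4{(4-\kappa)^2}\Big)>0.49,\qquad|E_2|\le1.333\Big(1+\frac4{(4-2\kappa)^2}\Big)<2.01 .
\]
We also have $(1-\kappa)^2=0.16374$, $(2\kappa)^2=1.41778$ and $(2-\kappa)^2=1.97303$. The first term of Eq.~(\ref{H}) then has modulus above $18.3\times0.49>8.9$, and the second has modulus below $5.3$. By Rouch\'e's theorem, $H$ has exactly three zeros in the disc.

All three are real:
\begin{itemize}
\item We have $H(0)=\lambda_0^{-1}+2T_0-1>0.13$. At $w=(1-\kappa)^2$ we have $0<E_2<1$, so $H<2T_0-0.88<0$. One zero lies between these points, and evaluating Eq.~(\ref{H}) locates it at $\sigma_1^2\simeq0.0585$.
\item The second zero is $w=1$, because $P=Q=S=1$ at $\rho=0$.
\item At $w=(2-\kappa)^2$ the first term vanishes and the second is positive. At $w=4$ the first term is negative and dominates. The third zero lies between these points.
\end{itemize}

It remains to consider $|w|\ge4$ with $|\RE\sigma|\le2-\kappa<\sqrt2$. There $\RE w=2(\RE\sigma)^2-|w|<0$, so $|[u]|$ decreases with $u$. Equation (\ref{prod}) gives $|T|\le T_0$ and $|1/\lambda|\ge|[1-\kappa]|/\lambda_0>10$. Hence $\chi/\lambda=1/\lambda+2T-1$ does not vanish, which proves Result 1.

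\section{Nonlinear estimate}\label{nonlin}

Write $d=d_*e^{y_C}$ and $f=f_*e^{y_A}$, where $d_*,f_*$ are the exact power laws with $\kappa=\ks$. Primes now denote derivatives with respect to $\tau=\ln x$. We keep $y=(y_C,y_A)$ unchanged for small $x$ and continue it to a constant at large $x$, such that $|y'|+|y''|\le C\delta$ everywhere. For the continued functions we define
\begin{equation}
\mathcal N[y]=\big(\ln(3\gamma\,xd\,B),\ \ln(\gamma\,xf\;d*d)\big),\qquad\mathcal N[0]=0 .
\end{equation}
The continuation alters the propagators only away from $p=0$. It therefore changes $B$ by $O(x)$ and $d*d$ by $O(1)$, with the same bounds for the $\tau$ derivatives. Equation (\ref{end}) becomes
\begin{equation}
\mathcal N[y]=e,\qquad|e|+|e'|\le C_1\exp(\omega\tau).
\end{equation}
Here we set $\epsilon=0.05$, choose $0<\omega<\min(\epsilon,2\kappa-\eta_A)$, and take $\delta$ small.

The derivative of $\mathcal N$ at $y$ maps $v$ to $v(\tau)+\int ds\,\mathcal A_y(\tau,s)\,v(\tau+s)$, where $s=\ln q^2/p^2$. The entries of $\mathcal A_y$ are kernels $P_y,Q_y,2S_y,0$, arranged as in Eq.~(\ref{L}). For example, $P_y$ is the distribution in $s$ of the integrand of
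\[
B=\pi^{-3}\int d^6q\;d(q)\,[f(q)-\bar f(p,q)],
\]
divided by $B$, where $\bar f$ is the angular average of $f(p-q)$. Exchanging $d$ and $f$ gives $Q_y$, and the integrand of $d*d$ gives $S_y$. Each of the three kernels has integral one.

At $y=0$ the kernels decay at least as $\exp[-(2\kappa-1)|s|]$, and $2\kappa-1>2\epsilon$. For general $y$, the ratio of a propagator at two momenta with logarithmic distance $s$ changes by at most a factor $\exp(C\delta|s|)$. For $|q|>2|p|$, Taylor's formula expresses $f-\bar f$ through second derivatives of $f$, which acquire an additional relative change $O(\delta)$. The same holds for $d$. Consequently,
\begin{equation}
\sup_\tau\int ds\,\exp(2\epsilon|s|)\,|\mathcal A_y-\mathcal A_0|\le C\delta .\label{Aest}
\end{equation}

Let $r=\mathcal N[y]-Ly$, where $L$ is the convolution operator with symbol (\ref{L}). Normalization of the kernels and translation invariance in $\tau$ give
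\[
r=\int_0^1\!du\int\! ds\,(\mathcal A_{uy}-\mathcal A_0)\,[y(\tau+s)-y(\tau)],\qquad
r'=\int\! ds\,(\mathcal A_y-\mathcal A_0)\,y'(\tau+s).
\]
With the bounded function $Y(\tau)=\sup_s\exp(-\epsilon|s|)\,|y'(\tau+s)|$, Eq.~(\ref{Aest}) implies $|r|+|r'|\le C\delta\,Y$.

By Result 1, $\rho\,(L(\rho)^{-1}-1)$ is analytic for $|\RE\rho|\le2\epsilon$. Stirling's formula gives $P,Q,S=O(|\rho|^{2\kappa-4})$, so this function is integrable along vertical lines. It is thus the symbol of a convolution $M$ with kernel bounded by $C\exp(-2\epsilon|s|)$, and $(\partial_\tau+M)L=\partial_\tau$. This identity applies to $y$, which grows at most linearly. We obtain
\begin{equation}
y'=(\partial_\tau+M)(e-r),\qquad\text{hence}\qquad Y\le C_2\exp(\omega\tau)+C\delta\,Y .
\end{equation}
The constant $C$ does not depend on the solution. For $C\delta<1$ we conclude that $y'=O(x^\omega)$, so $y$ converges at the same rate. Together with Eq.~(\ref{astar}), this proves Result 2.

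\section{Ladder eigenvalues in two and three dimensions}\label{bounds}

Let $m=D/4$ and $\phi(u)=1-m^2/u^2$, which increases with $u$. The product identity of Appendix \ref{zeros} turns Eq.~(\ref{lam}) into
\begin{equation}
\lambda_0=-\phi(m-\kappa)\prod_{j\ge1}\frac{\phi(m+j-\kappa)}{\phi(m+j+\kappa)}.\label{l0}
\end{equation}

Consider first $D=3$. For $\kappa\le1/2$, each numerator with $j\ge2$ is at least as large as the preceding denominator. Therefore
\begin{equation}
\lambda_0\ge-\phi(m-\kappa)\,\phi(m+1-\kappa)=\frac{\kappa(1-\kappa)(\frac32-\kappa)(\frac52-\kappa)}{(\frac34-\kappa)^2(\frac74-\kappa)^2}.
\end{equation}
The right-hand side has a positive logarithmic derivative on $(0,3/4)$. It equals $255/121$ at $\kappa=3/8$ and $128/25$ at $\kappa=1/2$. For $1/2<\kappa<3/4$ we shift the comparison by two steps. This costs a factor $\phi(m+2-\kappa)>55/64$ and leaves $\lambda_0>4$. Hence $\lambda_0>255/121$ for all $3/8<\kappa<3/4$.

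Now let $D=2$ and $\kappa\le1/5$. Every factor of the product in Eq.~(\ref{l0}) is below one, so $\lambda_0<-\phi(3/10)=16/9$.

In terms of $s=\ln(|p|/|q|)$ and the relative angle $\vartheta$, the operator $K_*$ is $c_R$ times a convolution with a positive multiple of
\[
\sin^2\vartheta\,(2\cosh s-2\cos\vartheta)^{-\beta},\qquad0<\beta<1 .
\]
The norm of this convolution is its integral, $\lambda_0$. This settles all channels with $|c_R|\le1/2$.

Only the singlet remains, for which the angular momentum $l$ is odd. The two-dimensional Fourier transform of a power gives the coefficient of $\exp(2\text{i}\nu s+\text{i}l\vartheta)$ in $(2\cosh s-2\cos\vartheta)^{-\beta}$. Up to a positive constant, it is
\begin{equation}
w_l(\nu)=\left|\frac{\Gamma\big(\frac{|l|+\beta}2+\text{i}\nu\big)}{\Gamma\big(\frac{|l|+2-\beta}2+\text{i}\nu\big)}\right|^2 .
\end{equation}
As a Fourier coefficient of a positive function, $w_l(\nu)\le w_0(0)$. For $l\ge0$, it follows that
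\begin{equation}
0<\Delta_l(\nu):=w_l-w_{l+2}=\frac{4(l+1)(1-\beta)}{(l+2-\beta)^2+4\nu^2}\,w_l\le\Delta_0(0).
\end{equation}
The factor $\sin^2\vartheta$ makes the eigenvalues proportional to $2w_l-w_{l+2}-w_{l-2}$. This equals $2\Delta_0$ for $l=0$, $\Delta_1$ for $l=1$, and $\Delta_l-\Delta_{l-2}$ for $l\ge2$. All eigenvalues with $l\neq0$ are therefore at most $\lambda_0/2$, which proves Result 4.

\end{document}
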